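\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,bm}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\divh{\mathrm{div}_{h}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Critical regularity criteria for the Navier--Stokes equations in terms of two components of one directional derivative of the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong solution of the 3D Navier--Stokes equations in the whole space remains regular as long as any two of the three components of $\partial_{3}\bm{u}$ belong to the scaling invariant space $L^{4}((0,T);L^{2}(\R^{3}))$. For the two off-diagonal entries $\partial_{3}u^{1},\partial_{3}u^{2}$, the same holds in $L^{p}((0,T);L^{q}(\R^{3}))$ with $\frac{2}{p}+\frac{3}{q}=2$ and $2\leq q\leq 3$. Nothing is assumed about the remaining component. Hence at least six of the nine entries of $\nabla\bm{u}$ leave $L^{4}_{t}L^{2}_{x}$ at a singularity. For flows with a discrete rotational symmetry of order at least three, a critical bound on a single entry implies regularity.
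\end{abstract}

\end{frontmatter}

\section{Introduction}

We study the incompressible Navier--Stokes system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_{t}\bm{u}+(\bm{u}\cdot\nabla)\bm{u}-\Delta\bm{u}+\nabla\Pi=0,\quad (t,x)\in(0,\infty)\times\R^{3},\\
&\nabla\cdot\bm{u}=0,\\
&\bm{u}|_{t=0}=\bm{u}_{0},
\end{aligned}
\right.
\end{equation}
for the velocity $\bm{u}=(u^{1},u^{2},u^{3})$ and the pressure $\Pi$.

Leray \cite{Leray} and Hopf \cite{Hopf} showed that every divergence free $\bm{u}_{0}\in L^{2}(\R^{3})$ generates a global weak solution. Such a solution is regular when it lies in a Prodi--Serrin class $L^{p}_{t}L^{q}_{x}$ with $\frac2p+\frac3q=1$, $q\geq3$ \cite{Prodi,Serrin,ESS}. The corresponding condition on the gradient \cite{BdV} is that all nine entries $\partial_{j}u^{i}$ belong to
\begin{equation}\label{class}
L^{p}((0,T);L^{q}(\R^{3})),\qquad \frac2p+\frac3q=2.
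\end{equation}
These conditions are invariant under $\bm{u}\mapsto\lambda\bm{u}(\lambda^{2}t,\lambda x)$, and are called critical.

A much studied question is how few entries of $\nabla\bm{u}$ have to be controlled. Cao and Titi \cite{CT} showed that one entry is enough, but in spaces well below the critical scaling; see \cite{ZYLGL} for results on two entries. At the critical scaling, it suffices to control two vorticity components \cite{CC}, or two diagonal entries \cite{PP}, which determine the third one by incompressibility. It also suffices to control the three derivatives of one velocity component in $L^{4}_{t}L^{2}_{x}$ \cite{Wolf,HLLZ}. Further critical conditions on one velocity component can be found in \cite{CZ,CW,WWZ,LYZ,GXZ} and the references there.

For the three components of one directional derivative, Kukavica and Ziane \cite{KZ} proved regularity when $\partial_{3}\bm{u}$ belongs to \eqref{class} with $\frac94\leq q\leq3$. The range of $q$ was enlarged in \cite{Cao,Zhang,NS}, and then to $\frac32<q\leq6$ by Chen, Fang and Zhang \cite{CFZ}, whose paper is our starting point. They also showed that the entry $\partial_{3}u^{3}$ suffices for axisymmetric solutions. Without symmetry, all these results use all three entries. Penel and Pokorn\'y \cite{PP} considered the pair $\partial_{3}u^{1},\partial_{3}u^{2}$ in \eqref{class}, but with an additional hypothesis on $u^{3}$ or $\partial_{3}u^{3}$.

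We show that any one of the three entries can be dropped, with no loss of scaling and no additional hypothesis. To our knowledge this was not known for any of the three pairs.

\begin{theorem}\label{thm}
Let $\bm{u}_{0}\in H^{1}(\R^{3})$ be divergence free, and let $\bm{u}$ be the strong solution of \eqref{NS}, with maximal existence time $T^{*}$. Let $\bm{g}$, $p$, $q$ be given either by
\begin{equation}\label{A}
\bm{g}=(\partial_{3}u^{1},\partial_{3}u^{2}),\qquad \frac2p+\frac3q=2,\quad 2\leq q\leq3,
\end{equation}
or by
\begin{equation}\label{B}
\bm{g}=(\partial_{3}u^{j},\partial_{3}u^{3}),\quad j\in\{1,2\},\qquad p=4,\quad q=2.
\end{equation}
If $T\leq T^{*}$ is finite and $\bm{g}\in L^{p}((0,T);L^{q}(\R^{3}))$, then $T<T^{*}$, so that $\bm{u}$ is regular in $(0,T]$. More precisely, there is a constant $c=c(q)>0$ such that $T^{*}<\infty$ implies
\begin{equation}\label{rate}
\limsup_{t\uparrow T^{*}}\frac{1}{|\log(T^{*}-t)|}\int_{0}^{t}\|\bm{g}(\tau)\|_{L^{q}}^{p}\dd\tau\geq c.
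\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\bm{u}$ be as in Theorem \ref{thm}, and suppose that $T^{*}<\infty$.
\begin{enumerate}
\item[(i)] In every orthonormal frame, at least six entries of $\nabla\bm{u}$ do not belong to $L^{4}((0,T^{*});L^{2}(\R^{3}))$.
\item[(ii)] Suppose that $\bm{u}_{0}(Rx)=R\bm{u}_{0}(x)$ for one rotation $R$ about the $x_{3}$-axis by an angle $\theta\notin\pi\mathbb{Z}$. Then the single entry $\partial_{3}u^{1}$ does not belong to \eqref{class} with $T=T^{*}$, for any $2\leq q\leq3$.
\end{enumerate}
\end{corollary}

\begin{remark}
Inequality \eqref{rate} gives a lower bound of Leray type for two entries:
$\limsup_{t\uparrow T^{*}}(T^{*}-t)^{1/p}\|\bm{g}(t)\|_{L^{q}}\geq c^{1/p}$.
\end{remark}

\begin{remark}
The criteria apply to Leray--Hopf solutions that satisfy the strong energy inequality. One restarts the solution from an arbitrarily small time at which it lies in $H^{1}$ and the energy inequality holds, and then uses weak--strong uniqueness.
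\end{remark}

\begin{remark}
Our ranges of $q$ are smaller than the range known for three entries, and we do not claim that they are optimal. We do not obtain a critical criterion for a single entry without symmetry.
\end{remark}

The proof has three steps. We write $u^{h}=(u^{1},u^{2})$ and $\omega^{3}=\partial_{1}u^{2}-\partial_{2}u^{1}$.

Step 1. The unknowns and the pressure.

We use the two functionals of \cite{CFZ}. They consist of $\|\omega^{3}\|_{L^{2}}^{2}+\|\partial_{3}\bm{u}\|_{L^{2}}^{2}$ together with $\|u^{3}\|_{L^{9/2}}^{3}$ or $\|u^{3}\|_{L^{4}}^{4}$, and build on \cite{KZ,Cao,CZ}. When all of $\partial_{3}\bm{u}$ is controlled, every nonlinear term contains a controlled factor. This fails for two entries. The only link to the missing entry is
\[
\partial_{1}(\partial_{3}u^{1})+\partial_{2}(\partial_{3}u^{2})+\partial_{3}(\partial_{3}u^{3})=0,
\]
which does not bound it in the same space. We split the pressure into three parts on which this relation can be used (Lemma \ref{energy}).

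Step 2. Removing $\partial_{3}u^{3}$.

For the pressure generated by $(u^{3})^{2}$ we use the identity
\[
\int|u^{3}|^{k}(\partial_{3}u^{3})^{2}\dd x=-\int|u^{3}|^{k}\,\partial_{3}u^{h}\cdot\nabla_{h}u^{3}\dd x.
\]
In the stretching term $\int\partial_{3}u^{3}(\omega^{3})^{2}\dd x$, two integrations by parts produce a factor $\partial_{3}u^{h}$, but also a full derivative of $u^{3}$. The dissipation controls only $\frac49$ of a derivative. We therefore mollify $u^{3}$, and pay for the loss with an anisotropic inequality (Lemma \ref{aniso}).

Step 3. Removing $\partial_{3}u^{2}$.

Here the difficult term is the pressure generated by the horizontal Jacobian of $(u^{1},u^{2})$. We split $u^{2}$ at a vertical frequency, and let the vertical derivative of the pressure act on $u^{3}$ for the high frequency part. Both parts are then handled by one bilinear estimate (Lemma \ref{jac}).

Section 2 contains the notation and the lemmas, and reduces the theorem to an inequality at a fixed time. This inequality is proved for \eqref{A} in Section 3 and for \eqref{B} in Section 4. Section 5 concludes the proof.

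\section{Notations and preliminary}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending at most on $q$. The exponent conjugate to $a$ is $a'$, and $\hat f$ is the Fourier transform of $f$. Let $x_{h}=(x_{1},x_{2})$, $\nabla_{h}=(\partial_{1},\partial_{2})$, $\nabla_{h}^{\perp}=(-\partial_{2},\partial_{1})$, and
\[
\|f\|_{a}=\|f\|_{L^{a}(\R^{3})},\qquad
\|f\|_{a;b}=\big\|\,\|f(\cdot,x_{3})\|_{L^{b}(\R^{2})}\big\|_{L^{a}(\R_{x_{3}})}.
\]
The horizontal Jacobian is
\begin{equation}\label{bracket}
\{\phi,F\}=\partial_{1}\phi\,\partial_{2}F-\partial_{2}\phi\,\partial_{1}F
=\divh(F\nabla_{h}^{\perp}\phi)=-\divh(\phi\nabla_{h}^{\perp}F).
\end{equation}
We set $\mathcal{I}f=|x|^{-2}*f$, so that $|\nabla(-\Delta)^{-1}f|\lesssim\mathcal{I}|f|$. The Hardy--Littlewood--Sobolev inequality is abbreviated HLS.

From now on,
\[
v=u^{3},\qquad w=(w^{1},w^{2})=\partial_{3}u^{h},\qquad \gamma=\partial_{3}u^{3},\qquad \omega=\omega^{3}.
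\]
These functions satisfy
\begin{equation}\label{rel}
\gamma=-\divh u^{h},\qquad \partial_{3}\gamma=-\divh w,\qquad \partial_{3}\omega=\partial_{1}w^{2}-\partial_{2}w^{1},
\end{equation}
and Plancherel's theorem gives
\begin{equation}\label{planch}
\|\nabla u^{h}\|_{2}^{2}=\|\omega\|_{2}^{2}+\|\partial_{3}\bm{u}\|_{2}^{2},\qquad
\|\nabla^{2}u^{h}\|_{2}^{2}=\|\nabla\omega\|_{2}^{2}+\|\nabla\partial_{3}\bm{u}\|_{2}^{2}.
\end{equation}
On $(0,T^{*})$ the solution is smooth with values in $H^{\infty}=\bigcap_{k}H^{k}(\R^{3})$. This justifies all integrations by parts below.

\begin{lemma}\label{energy}
We have $\Pi=\Pi_{1}+\Pi_{2}+\Pi_{3}$, where
\begin{equation}\label{press}
-\Delta\Pi_{1}=2\,\divh(vw),\qquad -\Delta\Pi_{2}=2\,\partial_{3}(v\gamma),\qquad -\Delta\Pi_{3}=-2\{u^{1},u^{2}\}.
\end{equation}
For $0<t<T^{*}$ and $s\geq4$,
\begin{align}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\nabla u^{h}\|_{2}^{2}+\|\nabla^{2}u^{h}\|_{2}^{2}&=I_{1}+I_{2}+I_{3},\label{Eh}\\
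\frac1s\frac{\mathrm{d}}{\mathrm{d}t}\|v\|_{s}^{s}+\frac{4(s-1)}{s^{2}}\big\|\nabla|v|^{\frac s2}\big\|_{2}^{2}&=J_{1}+J_{2}+J_{3},\label{Ev}
\end{align}
where
\begin{gather*}
I_{1}=-\int\big((w\cdot\nabla_{h}u^{h})\cdot w+\gamma|w|^{2}\big)\dd x,\qquad
I_{2}=\int v\,w\cdot(\nabla_{h}^{\perp}\omega+\nabla_{h}\gamma)\dd x,\\
I_{3}=\frac12\int\gamma\,(|\omega|^{2}-\gamma^{2})\dd x,\qquad
J_{i}=-\int\partial_{3}\Pi_{i}\,|v|^{s-2}v\dd x.
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $\nabla_{h}u^{h}$ has trace $-\gamma$ and determinant $\{u^{1},u^{2}\}$. Hence
\[
-\Delta\Pi=\sum_{i,j}\partial_{i}u^{j}\partial_{j}u^{i}=2\gamma^{2}+2w\cdot\nabla_{h}v-2\{u^{1},u^{2}\}.
\]
By \eqref{rel}, $\gamma^{2}+w\cdot\nabla_{h}v=\partial_{3}(v\gamma)+\divh(vw)$, which proves \eqref{press}. Testing the equation of $v$ with $|v|^{s-2}v$ gives \eqref{Ev}.

Next we test
\[
\partial_{t}\omega+\bm{u}\cdot\nabla\omega-\Delta\omega=\gamma\omega-w^{2}\partial_{1}v+w^{1}\partial_{2}v
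\]
with $\omega$. After a horizontal integration by parts, the right side becomes
\[
\int\big(\gamma|\omega|^{2}+v\omega\,\partial_{3}\omega+v\,w\cdot\nabla_{h}^{\perp}\omega\big)\dd x
=\int\big(\tfrac12\gamma|\omega|^{2}+v\,w\cdot\nabla_{h}^{\perp}\omega\big)\dd x.
\]
Testing the equation of $\partial_{3}\bm{u}$ with $\partial_{3}\bm{u}$ gives the right side
\[
I_{1}-\int\big(\gamma\,w\cdot\nabla_{h}v+\gamma^{3}\big)\dd x
=I_{1}+\int\big(v\,w\cdot\nabla_{h}\gamma-v\gamma\,\partial_{3}\gamma-\gamma^{3}\big)\dd x.
\]
Since $-\int v\gamma\,\partial_{3}\gamma\dd x=\frac12\int\gamma^{3}\dd x$, adding the two identities and using \eqref{planch} gives \eqref{Eh}.
\end{proof}

\begin{lemma}\label{weighted}
For $k\geq0$,
\begin{equation}
\int|v|^{k}\gamma^{2}\dd x=-\int|v|^{k}\,w\cdot\nabla_{h}v\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=|v|^{k}v/(k+1)$. By \eqref{rel},
\[
\int\partial_{3}\Psi\,\gamma\dd x=\int\Psi\,\divh w\dd x=-\int w\cdot\nabla_{h}\Psi\dd x.\qedhere
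\]
\end{proof}

The next lemma measures how a small vertical derivative improves the Sobolev inequalities for the horizontal derivatives.

\begin{lemma}\label{aniso}
Let $2\leq q\leq3$ and $m=3-\frac2q$. Let $\phi\in H^{\infty}$ and $f=\partial_{j}\phi$ with $j\in\{1,2\}$. If $\|f\|_{H^{1}}\lesssim N$ and $\|\partial_{3}\phi\|_{q}\lesssim\delta N$, then
\begin{align}
\|f\|_{\infty;m}&\lesssim\delta^{\frac1m}N,\label{an1}\\
\|f\|_{3q;\frac{3q}{q+1}}&\lesssim\delta^{\frac13}N,\label{an2}\\
\|f\|_{l}&\lesssim\delta^{\frac1m(1-\frac2l)}N,\qquad 2\leq l\leq4.\label{an3}
\end{align}
\end{lemma}

\begin{proof}
Note that $m\geq2$. Integrating by parts in $x_{j}$, we find
\[
\frac{\mathrm{d}}{\mathrm{d}x_{3}}\int_{\R^{2}}|f|^{m}\dd x_{h}
=-m(m-1)\int_{\R^{2}}|f|^{m-2}\,\partial_{j}f\,\partial_{3}\phi\dd x_{h}.
\]
Since $\frac{m-2}{2}+\frac12+\frac1q=1$, it follows that
\[
\|f\|_{\infty;m}^{m}\lesssim\|f\|_{2}^{m-2}\|\nabla f\|_{2}\|\partial_{3}\phi\|_{q}\lesssim\delta N^{m}.
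\]
This is \eqref{an1}. By H\"older's inequality, the left side of \eqref{an2} is at most $\|f\|_{\infty;m}^{m/3}\|f\|_{2}^{1-m/3}$, which proves \eqref{an2}.

The two-dimensional Gagliardo--Nirenberg inequality, integrated in $x_{3}$, gives
\begin{equation}\label{GN2}
\|F\|_{a+2}^{a+2}\lesssim\|F\|_{\infty;a}^{a}\|\nabla_{h}F\|_{2}^{2},\qquad 2\leq a\leq3.
\end{equation}
Thus $\|f\|_{m+2}\lesssim\delta^{1/(m+2)}N$. As $m+2\geq4$, interpolation with $L^{2}$ yields \eqref{an3}.
\end{proof}

\begin{lemma}\label{jac}
For $\phi,F\in H^{\infty}$, we have
\begin{equation}
\big\|(-\Delta)^{-1}\{\phi,F\}\big\|_{2;6}\lesssim\|\nabla_{h}\phi\|_{\infty;2}\,[F],
\end{equation}
where
\[
[F]^{2}=\int_{\R}|\xi_{1}|^{\frac13}\,\|\hat F(\xi_{1},\cdot)\|_{L^{2}(\R^{2})}\,\|\xi_{2}\hat F(\xi_{1},\cdot)\|_{L^{2}(\R^{2})}\dd\xi_{1}.
\]
\end{lemma}

\begin{proof}
Let $H=F\nabla_{h}^{\perp}\phi$. We use \eqref{bracket}, the embedding $\dot H^{2/3}(\R^{2})\subset L^{6}(\R^{2})$, the bound $|\xi_{h}|^{5/3}|\xi|^{-2}\leq|\xi_{1}|^{-1/3}$, and the embedding $L^{6/5}(\R)\subset\dot H^{-1/3}(\R)$. They give
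\[
\big\|(-\Delta)^{-1}\divh H\big\|_{2;6}^{2}\lesssim\big\||\xi_{1}|^{-\frac13}\hat H\big\|_{2}^{2}
\lesssim\iint\|H\|_{L^{6/5}_{x_{1}}}^{2}\dd x_{2}\dd x_{3}.
\]
By H\"older's inequality in $x_{1}$, the last integral is at most
\[
\|\nabla_{h}\phi\|_{\infty;2}^{2}\int\sup_{x_{2}}\|F\|_{L^{3}_{x_{1}}}^{2}\dd x_{3}.
\]
Let $\tilde F$ be the Fourier transform of $F$ in $x_{1}$ alone. From $\dot H^{1/6}(\R)\subset L^{3}(\R)$ and the one-dimensional inequality $\|f\|_{L^{\infty}}^{2}\leq2\|f\|_{L^{2}}\|f'\|_{L^{2}}$, we get
\[
\sup_{x_{2}}\|F\|_{L^{3}_{x_{1}}}^{2}\lesssim\int|\xi_{1}|^{\frac13}\|\tilde F\|_{L^{2}_{x_{2}}}\|\partial_{2}\tilde F\|_{L^{2}_{x_{2}}}\dd\xi_{1}.
\]
Integrating in $x_{3}$ and applying the Cauchy--Schwarz inequality and Plancherel's theorem finishes the proof.
\end{proof}

We now define the functionals. Take $(s,r)=(\frac92,3)$ in case \eqref{A}, and $(s,r)=(4,4)$ in case \eqref{B}. In both cases $r(1-\frac3s)=1$. Set
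\begin{gather*}
n=\|v\|_{s},\qquad \kappa=n^{-\frac s2}\big\|\nabla|v|^{\frac s2}\big\|_{2},\qquad \beta=\|\bm{g}\|_{q},\\
X=\|\nabla u^{h}\|_{2}^{2}+n^{r},\qquad Y=\|\nabla^{2}u^{h}\|_{2}^{2}+n^{r}\kappa^{2},\\
P=|I_{1}|+|I_{2}|+|I_{3}|+n^{r-s}\big(|J_{1}|+|J_{2}|+|J_{3}|\big).
\end{gather*}
If $n=0$, then $\kappa$ and the terms containing $J_{i}$ are understood to be zero. The derivative of $n^{r}$ vanishes at such a time, since $n$ is locally Lipschitz. Multiplying \eqref{Ev} by $n^{r-s}$ and using \eqref{Eh}, we obtain
\begin{equation}\label{XYP}
\frac{\mathrm{d}X}{\mathrm{d}t}+2Y\leq4P.
\end{equation}
The quantities $\beta,X,Y,P$ are defined for any divergence free field in $H^{\infty}$, with $\Pi_{i}$ given by \eqref{press}. Scaling reduces the estimate of $P$ to a normalized situation.

\begin{lemma}\label{reduce}
Suppose that every divergence free field in $H^{\infty}$ with
\begin{equation}\label{norm}
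X\leq N^{2},\qquad Y\leq N^{2},\qquad 0<\beta\leq1
\end{equation}
satisfies
\begin{equation}\label{goal}
P\lesssim\beta^{\frac23}N^{2},
\end{equation}
uniformly in $N>0$. Then there is $C_{0}=C_{0}(q)>0$ such that
\begin{equation}\label{gron}
\frac{\mathrm{d}X}{\mathrm{d}t}+Y\leq C_{0}\|\bm{g}\|_{q}^{p}\,X,\qquad 0<t<T^{*}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a time. If $\beta=0$, then two components of $\bm{u}\in L^{2}$ are independent of $x_{3}$, so they vanish. The third one then vanishes by incompressibility, and there is nothing to prove.

Otherwise let $\Theta=\beta^{p}X>0$. Replacing $\bm{u}$ by $\lambda\bm{u}(\lambda x)$ multiplies $X$ by $\lambda$, and $\beta^{p}$ by $\lambda^{2}$. It multiplies each of $Y$, $\Theta$, $P$ by $\lambda^{3}$. Choose $\lambda$ so that the rescaled field satisfies $X=Y+\Theta$, and call this number $N^{2}$. For the rescaled field, \eqref{norm} holds and $\beta^{p}=\Theta/(Y+\Theta)$. Hence \eqref{goal} reads
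\[
\frac{P}{Y+\Theta}\lesssim\Big(\frac{\Theta}{Y+\Theta}\Big)^{\frac{2}{3p}}.
\]
Both ratios are independent of $\lambda$, so this holds for the original field. Young's inequality gives $4P\leq Y+C_{0}\Theta$, and \eqref{gron} follows from \eqref{XYP}.
\end{proof}

\section{Some \textit{a priori} estimates for the pair $(\partial_{3}u^{1},\partial_{3}u^{2})$}

In this section $\bm{g}=w$, $2\leq q\leq3$, $s=\frac92$ and $m=3-\frac2q$. We assume \eqref{norm} and prove \eqref{goal}. We have
\[
\|\nabla u^{h}\|_{H^{1}}\lesssim N,\qquad \delta:=\frac{\beta}{N}\lesssim1,
\]
where the second bound follows from $H^{1}\subset L^{q}$. Lemma \ref{aniso} applies with this $\delta$ to each entry of $\nabla_{h}u^{h}$. Its conclusions therefore hold for $\omega$ and $\gamma$ as well.

Since $n^{3}\leq N^{2}$ and $n^{3}\kappa^{2}\leq N^{2}$,
\begin{equation}\label{nk}
n^{a}\kappa^{b}\leq N^{\frac{2a}{3}}\qquad\text{whenever } 0\leq b\leq\tfrac{2a}{3}.
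\end{equation}
The Gagliardo--Nirenberg inequality for $|v|^{9/4}$ gives
\begin{equation}\label{vl}
\|v\|_{l}\lesssim n\,\kappa^{\frac23-\frac3l}\leq N^{\frac23},\qquad \tfrac92\leq l\leq\tfrac{27}{2}.
\end{equation}

\subsection{Estimate of $\omega^{3}$ and $\partial_{3}\bm{u}$}

As $3\leq2q'\leq4$,
\begin{equation}\label{AI1}
|I_{1}|\lesssim\|w\|_{q}\|\nabla u^{h}\|_{2q'}^{2}\lesssim\beta N^{2}.
\end{equation}
Let $\frac1a=\frac{2}{3q}+\frac1{18}$ and $\frac1l=\frac12-\frac1a\in[\frac19,\frac29]$. Then
\[
\|w\|_{a}\leq\|w\|_{q}^{\frac23}\|w\|_{6}^{\frac13}\lesssim\beta^{\frac23}N^{\frac13},
\]
and \eqref{vl} gives
\begin{equation}\label{AI2}
|I_{2}|\lesssim\|v\|_{l}\|w\|_{a}\|\nabla^{2}u^{h}\|_{2}\lesssim\beta^{\frac23}N^{2}.
\end{equation}

For $I_{3}$ we have to bound $\int\gamma f^{2}\dd x$ with $f=\omega$ and with $f=\gamma$. Let $\varphi_{\rho}$ be a standard mollifier at scale
\[
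\rho=\delta^{1-\frac1m},
\]
and put $v_{\rho}=\varphi_{\rho}*v$ and $\gamma_{\rho}=\varphi_{\rho}*\gamma=\partial_{3}v_{\rho}$. By \eqref{an3} with $l=4$,
\begin{equation}\label{rough}
\Big|\int(\gamma-\gamma_{\rho})f^{2}\dd x\Big|\lesssim\rho\|\nabla\gamma\|_{2}\|f\|_{4}^{2}\lesssim\rho\,\delta^{\frac1m}N^{3}=\beta N^{2}.
\end{equation}
By \eqref{rel}, $\partial_{3}f$ is a combination of first horizontal derivatives of $w$. Integrating by parts first in $x_{3}$ and then in $x_{h}$, we get
\begin{equation}\label{smooth}
\begin{split}
\Big|\int\gamma_{\rho}f^{2}\dd x\Big|&=2\Big|\int v_{\rho}f\,\partial_{3}f\dd x\Big|\\
&\lesssim\int|w||v_{\rho}||\nabla f|\dd x+\int|w||f||\nabla v_{\rho}|\dd x.
\end{split}
\end{equation}
The first integral on the right is $\lesssim\beta^{2/3}N^{2}$, exactly as in \eqref{AI2}.

For the second one, we use the inequality
$|y-z|^{9/4}\lesssim\big||y|^{5/4}y-|z|^{5/4}z\big|$ for $y,z\in\R$. Together with \eqref{nk}, it gives
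\[
\|v(\cdot-h)-v\|_{\frac92}\lesssim\Big(|h|\,\big\|\nabla|v|^{\frac94}\big\|_{2}\Big)^{\frac49}=|h|^{\frac49}n\kappa^{\frac49}\leq|h|^{\frac49}N^{\frac23}.
\]
Since $\nabla\varphi_{\rho}$ has mean zero, we deduce
\[
\|\nabla v_{\rho}\|_{\frac92}\lesssim\rho^{-\frac59}N^{\frac23}.
\]
Let $\frac1{l_{1}}=\frac79-\frac1q$, so that $\frac94\leq l_{1}\leq\frac{18}{5}$. By \eqref{an3},
\begin{align*}
\int|w||f||\nabla v_{\rho}|\dd x&\leq\beta\|f\|_{l_{1}}\|\nabla v_{\rho}\|_{\frac92}\\
&\lesssim\beta N^{\frac53}\,\delta^{\frac1m(\frac2q-\frac59)-\frac59(1-\frac1m)}
=\beta^{\frac23}N^{2}\,\delta^{\frac{2}{3q-2}-\frac29}.
\end{align*}
The last exponent of $\delta$ is positive because $q\leq3$. Combining this with \eqref{rough} and \eqref{smooth}, we obtain
\begin{equation}\label{AI3}
|I_{3}|\lesssim\beta^{\frac23}N^{2}.
\end{equation}

\subsection{Estimate of $u^{3}$}

We may assume $n>0$. The function $\partial_{3}\Pi_{1}$ is a sum of double Riesz transforms of $vw$. By the Calder\'on--Zygmund inequality and \eqref{vl},
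\begin{equation}\label{AJ1}
|J_{1}|\lesssim\|w\|_{q}\|v\|_{sq'}^{s}\lesssim\beta\,n^{s}\kappa^{\frac3q}.
\end{equation}

The term $J_{2}$ contains no factor $w$. Let
\[
k=\frac{s}{q'}-1\in\Big[\frac54,2\Big],\qquad G=|v|^{\frac k2}|\gamma|.
\]
Then $k+1-\frac s2=s(\frac12-\frac1q)\geq0$. Lemma \ref{weighted} and H\"older's inequality give
\begin{equation}\label{G}
\|G\|_{2}^{2}\lesssim\int|w|\,|v|^{s(\frac12-\frac1q)}\big|\nabla|v|^{\frac s2}\big|\dd x\leq\beta\,n^{\frac{s}{q'}}\kappa.
\end{equation}
We integrate by parts in $x_{3}$ and use $|\Pi_{2}|\lesssim\mathcal{I}|v\gamma|$:
\[
|J_{2}|\lesssim\int|\Pi_{2}|\,|v|^{s-2}|\gamma|\dd x
\lesssim\int\mathcal{I}\big(G|v|^{1-\frac k2}\big)\,G|v|^{s-2-\frac k2}\dd x.
\]
The two exponents of $|v|$ are nonnegative and have sum $\frac sq$. Put $l_{2}=\frac{3s}{q}\in[s,\frac{3s}{2}]$ and
\[
\frac1{a_{1}}=\frac12+\frac{1-k/2}{l_{2}},\qquad \frac1{a_{2}}=\frac12+\frac{s-2-k/2}{l_{2}}.
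\]
Then $a_{1},a_{2}\in[\frac65,2]$ and $\frac1{a_{1}}+\frac1{a_{2}}=\frac43$. By HLS with these exponents, \eqref{G} and \eqref{vl},
\begin{equation}\label{AJ2}
|J_{2}|\lesssim\|G\|_{2}^{2}\|v\|_{l_{2}}^{\frac sq}\lesssim\beta\,n^{\frac s{q'}}\kappa\cdot n^{\frac sq}\kappa^{\frac3q-1}=\beta\,n^{s}\kappa^{\frac3q}.
\end{equation}
From \eqref{AJ1}, \eqref{AJ2} and \eqref{nk}, we get
\begin{equation}\label{AJ12}
n^{-\frac32}\big(|J_{1}|+|J_{2}|\big)\lesssim\beta\,n^{3}\kappa^{\frac3q}\leq\beta N^{2}.
\end{equation}

For $J_{3}$, formula \eqref{bracket} gives
\[
\partial_{3}\{u^{1},u^{2}\}=\divh\big(w^{2}\nabla_{h}^{\perp}u^{1}-w^{1}\nabla_{h}^{\perp}u^{2}\big).
\]
Thus $|\partial_{3}\Pi_{3}|\lesssim\mathcal{I}H$ with $H=|w||\nabla_{h}u^{h}|$. Define
\[
\frac1{a_{3}}=\frac4{3q}+\frac13\leq1,\qquad \frac1b=\frac4{3q}-\frac19.
\]
By \eqref{an2},
\[
\|H\|_{\frac{3q}{4};a_{3}}\leq\|w\|_{q}\|\nabla_{h}u^{h}\|_{3q;\frac{3q}{q+1}}\lesssim\beta^{\frac43}N^{\frac23}.
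\]
The norm of $|x|^{-2}$ in $L^{9/5}(\R^{2}_{x_{h}})$ equals $C|x_{3}|^{-8/9}$. Young's inequality in $x_{h}$, followed by the one-dimensional HLS inequality in $x_{3}$, therefore yields
\[
\|\partial_{3}\Pi_{3}\|_{b}\lesssim\|H\|_{\frac{3q}{4};a_{3}}\lesssim\beta^{\frac43}N^{\frac23}.
\]
The exponent $\frac72b'$ lies in $[\frac{21}{4},\frac{63}{8}]$, so \eqref{vl} applies to it. Since $0\leq\frac4q-1\leq\frac43$, we conclude with \eqref{nk} that
\begin{equation}\label{AJ3}
n^{-\frac32}|J_{3}|\leq n^{-\frac32}\|\partial_{3}\Pi_{3}\|_{b}\|v\|_{\frac72b'}^{\frac72}
\lesssim\beta^{\frac43}N^{\frac23}\,n^{2}\kappa^{\frac4q-1}\leq\beta^{\frac43}N^{2}.
\end{equation}

As $\beta\leq1$, the estimates \eqref{AI1}, \eqref{AI2}, \eqref{AI3}, \eqref{AJ12} and \eqref{AJ3} prove \eqref{goal} in case \eqref{A}.

\section{Some \textit{a priori} estimates for the pair $(\partial_{3}u^{1},\partial_{3}u^{3})$}

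In this section $\bm{g}=(w^{1},\gamma)$, $q=2$ and $s=4$. We again assume \eqref{norm} and prove \eqref{goal}. Now
\begin{equation}\label{Bbasic}
\|\nabla u^{h}\|_{H^{1}}+\|v^{2}\|_{H^{1}}\lesssim N,\qquad \|v\|_{l}\lesssim N^{\frac12}\quad(4\leq l\leq12).
\end{equation}
We first record three anisotropic bounds. Inequality \eqref{an1} with $\phi=u^{1}$ gives
\begin{equation}\label{Bu}
\|\nabla_{h}u^{1}\|_{\infty;2}\lesssim(\beta N)^{\frac12}.
\end{equation}

Next let $V(x_{h})=\sup_{x_{3}}|v(x_{h},x_{3})|$. Integration in $x_{3}$ gives
\[
\|V\|_{L^{3}(\R^{2})}^{3}\lesssim\|v^{2}\|_{2}\|\gamma\|_{2}\lesssim\beta N.
\]
In the same way, and by \eqref{GN2} with $F=v^{2}$ and $a=3$,
\[
\|V\|_{L^{6}(\R^{2})}^{6}\lesssim\beta\|v\|_{10}^{5}\lesssim\beta N\|V\|_{L^{6}(\R^{2})}^{3}.
\]
Therefore
\begin{equation}\label{BV}
\|V\|_{L^{l}(\R^{2})}\lesssim(\beta N)^{\frac13},\qquad 3\leq l\leq6.
\end{equation}

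Finally, \eqref{rel} reads $\xi_{1}\hat w^{1}+\xi_{2}\hat w^{2}+\xi_{3}\hat\gamma=0$. Hence $|\xi_{2}||\hat w|\lesssim|\xi||\hat{\bm{g}}|$, and
\[
|\xi_{1}\xi_{2}|^{\frac13}|\hat w|\lesssim|\hat{\bm{g}}|^{\frac13}\big(|\xi||\hat w|\big)^{\frac23}.
\]
We apply the embedding $\dot H^{1/3}(\R)\subset L^{6}(\R)$ in $x_{1}$ and in $x_{2}$, using Minkowski's inequality in between. This gives
\begin{equation}\label{Bw}
\|w\|_{2;6}\lesssim\big\||\xi_{1}\xi_{2}|^{\frac13}\hat w\big\|_{2}\lesssim\beta^{\frac13}N^{\frac23}.
\end{equation}

\subsection{Estimate of $\omega^{3}$ and $\partial_{3}\bm{u}$}

In $I_{1}$ we substitute $\partial_{2}u^{2}=-\partial_{1}u^{1}-\gamma$. Then every term of $I_{1}$ and $I_{3}$ contains a factor $w^{1}$ or $\gamma$, except $\int|w^{2}|^{2}\partial_{1}u^{1}\dd x$. Interpolating \eqref{Bw} with $\|w\|_{2}\leq N$ gives $\|w\|_{2;4}^{2}\lesssim\beta^{1/2}N^{3/2}$. Hence, by \eqref{Bu},
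\begin{equation}\label{BI13}
|I_{1}|+|I_{3}|\lesssim\beta\|\nabla u^{h}\|_{4}^{2}+\|\nabla_{h}u^{1}\|_{\infty;2}\|w\|_{2;4}^{2}\lesssim\beta N^{2}.
\end{equation}
By \eqref{BV} and \eqref{Bw},
\begin{equation}\label{BI2}
\|vw\|_{2}\leq\|V\|_{L^{3}(\R^{2})}\|w\|_{2;6}\lesssim\beta^{\frac23}N,\qquad\text{so}\qquad|I_{2}|\lesssim\beta^{\frac23}N^{2}.
\end{equation}

\subsection{Estimate of $u^{3}$}

We have $J_{1}=3\int\Pi_{1}v^{2}\gamma\dd x$ and $\|\Pi_{1}\|_{6}\lesssim\|vw\|_{2}$. Also, $\partial_{3}\Pi_{2}$ is a double Riesz transform of $2v\gamma$, up to sign. By \eqref{Bbasic} and \eqref{BI2},
\begin{equation}\label{BJ12}
|J_{1}|+|J_{2}|\lesssim\|vw\|_{2}\|v\|_{6}^{2}\|\gamma\|_{2}+\|\gamma\|_{2}\|v\|_{8}^{4}\lesssim\beta N^{2}.
\end{equation}

It remains to bound $J_{3}$. Let
\[
\mu=\beta^{\frac43}N^{-\frac23},
\]
and write $u^{2}=y_{1}+y_{2}$, where $\hat y_{1}=\mathbf{1}_{\{|\xi_{3}|\leq\mu\}}\hat u^{2}$. Put $F_{1}=\partial_{3}y_{1}$ and $F_{2}=\mu y_{2}$. Integrating by parts in $x_{3}$ in the term that contains $y_{2}$, we obtain
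\begin{equation}\label{split}
\begin{split}
\frac12J_{3}={}&\int(-\Delta)^{-1}\{w^{1},y_{1}\}\,v^{3}\dd x+\int(-\Delta)^{-1}\{u^{1},F_{1}\}\,v^{3}\dd x\\
&-\frac3\mu\int(-\Delta)^{-1}\{u^{1},F_{2}\}\,v^{2}\gamma\dd x\\
=:{}&K_{1}+K_{2}+K_{3}.
\end{split}
\end{equation}

$\bullet$ The term $K_{1}$.

By \eqref{bracket}, $\{w^{1},y_{1}\}=-\divh(w^{1}\nabla_{h}^{\perp}y_{1})$. The kernel of $\nabla_{h}(-\Delta)^{-1}$ is bounded by $|x_{h}||x|^{-3}$, whose integral in $x_{3}$ is $2|x_{h}|^{-1}$. The function
\[
S(x_{h})=\int_{\R}|w^{1}||\nabla_{h}y_{1}|\dd x_{3}
\]
satisfies
\[
\|S\|_{L^{4/3}(\R^{2})}\leq\|w^{1}\|_{2}\|\nabla_{h}y_{1}\|_{2;4}\lesssim\beta\|\nabla_{h}y_{1}\|_{H^{1}}\lesssim\beta N.
\]
By the two-dimensional HLS inequality and \eqref{BV},
\begin{equation}\label{K1}
|K_{1}|\lesssim\iint\frac{V(x_{h})^{3}S(z_{h})}{|x_{h}-z_{h}|}\dd x_{h}\dd z_{h}
\lesssim\|V\|_{L^{4}(\R^{2})}^{3}\|S\|_{L^{4/3}(\R^{2})}\lesssim\beta^{2}N^{2}.
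\end{equation}

$\bullet$ The terms $K_{2}$ and $K_{3}$.

Let $F$ be either $F_{1}$ or $F_{2}$. In both cases
\[
|\hat F|\leq\min(\mu,|\xi_{3}|)\,|\hat u^{2}|.
\]
Since $\xi_{2}\hat u^{2}=-\xi_{1}\hat u^{1}-\xi_{3}\hat v$, it follows that
\[
|\hat F|\leq\mu|\hat u^{2}|,\qquad|\hat F|\leq|\hat w^{2}|,\qquad|\xi_{2}\hat F|\leq|\xi_{1}||\hat w^{1}|+\mu|\hat\gamma|.
\]
By the Cauchy--Schwarz inequality in $\xi_{1}$ and \eqref{Bbasic},
\begin{align*}
[F]^{2}&\lesssim\beta\big\||\xi_{1}|^{\frac43}\hat F\big\|_{2}+\mu\beta\big\||\xi_{1}|^{\frac13}\hat F\big\|_{2}\\
&\lesssim\mu\beta\big(\|u^{2}\|_{\dot H^{4/3}}+\|w^{2}\|_{\dot H^{1/3}}\big)\lesssim\mu\beta N.
\end{align*}
Lemma \ref{jac} and \eqref{Bu} now give
\begin{equation}\label{JF}
\big\|(-\Delta)^{-1}\{u^{1},F\}\big\|_{2;6}\lesssim\mu^{\frac12}\beta N.
\end{equation}
For the other factors in \eqref{split}, we use \eqref{BV}:
\begin{align*}
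\|v^{3}\|_{2;\frac65}&\leq\|V\|_{L^{3}(\R^{2})}\|v^{2}\|_{2}\lesssim\beta^{\frac13}N^{\frac43},\\
\|v^{2}\gamma\|_{2;\frac65}&\leq\|V\|_{L^{6}(\R^{2})}^{2}\|\gamma\|_{2}\lesssim\beta^{\frac53}N^{\frac23}.
\end{align*}
With \eqref{JF} and our choice of $\mu$, this yields
\begin{equation}\label{K23}
|K_{2}|+|K_{3}|\lesssim\mu^{\frac12}\beta^{\frac43}N^{\frac73}+\mu^{-\frac12}\beta^{\frac83}N^{\frac53}=2\beta^{2}N^{2}.
\end{equation}

The estimates \eqref{BI13}, \eqref{BI2}, \eqref{BJ12}, \eqref{K1} and \eqref{K23} prove \eqref{goal} in case \eqref{B} with $j=1$.

\section{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
Case \eqref{B} with $j=2$ follows from the case $j=1$ by exchanging the two horizontal coordinates and velocity components. In the other cases, Sections 3 and 4 verify the hypothesis of Lemma \ref{reduce}.

Suppose that $T^{*}<\infty$, and fix $t_{0}\in(0,T^{*})$. By \eqref{gron},
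\begin{equation}\label{Xbound}
\|\nabla u^{h}(t)\|_{2}^{2}\leq X(t)\leq X(t_{0})\exp\Big(C_{0}\int_{t_{0}}^{t}\|\bm{g}\|_{q}^{p}\dd\tau\Big),\qquad t_{0}\leq t<T^{*}.
\end{equation}
Assume that \eqref{rate} fails with $c=\frac1{2C_{0}}$. Then \eqref{Xbound} gives $X(t)=O\big((T^{*}-t)^{-\alpha}\big)$ for some $\alpha<\frac12$. Consequently
\begin{equation}\label{L4}
\int_{t_{0}}^{T^{*}}\|\nabla u^{h}\|_{2}^{4}\dd t<\infty.
\end{equation}

We pass from $\nabla u^{h}$ to the full gradient as in \cite{CFZ}. In the identity
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\nabla\bm{u}\|_{2}^{2}+\|\nabla^{2}\bm{u}\|_{2}^{2}
=-\sum_{i,j,k}\int\partial_{i}u^{j}\,\partial_{j}u^{k}\,\partial_{i}u^{k}\dd x,
\]
each term has a factor bounded by $C|\nabla u^{h}|$. This is $\partial_{i}u^{j}$ if $j\leq2$, and $\partial_{3}u^{k}$ if $j=3$. So the right side is at most
\[
C\|\nabla u^{h}\|_{2}\|\nabla\bm{u}\|_{2}^{\frac12}\|\nabla^{2}\bm{u}\|_{2}^{\frac32}
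\leq\|\nabla^{2}\bm{u}\|_{2}^{2}+C\|\nabla u^{h}\|_{2}^{4}\|\nabla\bm{u}\|_{2}^{2}.
\]
By \eqref{L4}, Gronwall's inequality and the energy identity, $\bm{u}$ is bounded in $H^{1}$ on $[t_{0},T^{*})$. The local existence theory then extends $\bm{u}$ past $T^{*}$, which is impossible. This proves \eqref{rate}.

If $\bm{g}\in L^{p}((0,T);L^{q}(\R^{3}))$ and $T=T^{*}<\infty$, the left side of \eqref{rate} would be zero. Hence $T<T^{*}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The system \eqref{NS} is invariant under orthogonal changes of coordinates. By Theorem \ref{thm} with $q=2$, for each $j$ at most one component of $\partial_{j}\bm{u}$ belongs to $L^{4}((0,T^{*});L^{2}(\R^{3}))$.

(ii) By uniqueness, $\bm{u}(t,Rx)=R\bm{u}(t,x)$ for $t<T^{*}$. Therefore
\[
(\partial_{3}u^{1})(t,Rx)=\cos\theta\,\partial_{3}u^{1}(t,x)-\sin\theta\,\partial_{3}u^{2}(t,x),
\]
and $|\sin\theta|\,\|\partial_{3}u^{2}\|_{q}\leq2\|\partial_{3}u^{1}\|_{q}$. If $\partial_{3}u^{1}$ belonged to \eqref{class} with $T=T^{*}$, then so would $\partial_{3}u^{2}$. This contradicts case \eqref{A} of Theorem \ref{thm}.
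\end{proof}

\end{document}
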